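\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\BCT}{BCT}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{thmx}{Theorem}

\title{The width of the dominance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest antichain in the dominance order on the partitions of $n$ has $(C+o(1))\,p(n)\,n^{-5/4}$ elements, for an explicit constant $C=1.1977\ldots$. The proof sends a flow along moves found by comparing two columns of zeros and ones. The same idea gives the order of magnitude of the width of the Bruhat orders on regular square $(0,1)$-matrices.
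\end{abstract}

\maketitle

\section{Introduction}

Let $\Par(n)$ be the set of the $p(n)$ partitions of $n$. In the {\em dominance order}, $\lambda\le\mu$ means that $\lambda_1+\dots+\lambda_i\le\mu_1+\dots+\mu_i$ for all $i$. This order describes the closures of nilpotent orbits of type A, the non-vanishing of Kostka numbers, and the existence of $(0,1)$-matrices with given row and column sums.

Brylawski \cite{Bry} studied $\Par(n)$ as a lattice, and Greene and Kleitman \cite{GK} determined its longest chains. Its {\em width}, that is, the size of its largest antichain, has remained unknown. One difficulty is that the lattice is not graded, so there is no middle rank to serve as a candidate. The problem is discussed by Early \cite{Early}, whose bounds place the width between a constant times $p(n)n^{-3/2}$ and $p(n)$. The known fluctuations of random partitions \cite{Pittel} point to antichains of size about $p(n)n^{-5/4}$, but we know of no earlier upper bound of that order.

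We determine the width asymptotically. Write $w(P)$ for the width of a poset $P$, put $\Lambda=\log 2$, and let
\begin{equation}\label{eq:V}
V=2\int_0^{\Lambda}\frac{v(\Lambda-v)(2\Lambda-v)}{1-e^{-v}}\,dv-\Lambda^4=0.3850\ldots.
\end{equation}

\begin{thmx}\label{thm:main}
As $n\to\infty$,
\[
w(\Par(n))\sim C\,\frac{p(n)}{n^{5/4}},\qquad\text{where}\qquad
C=\frac{(\pi^2/6)^{5/4}}{\sqrt{2\pi V}}=1.1977\ldots.
\]
\end{thmx}

Our starting point is the work of Botta, Foster and Rim\'anyi \cite{BFR} on the set $\BCT(r,c)$ of $(0,1)$-matrices with row sums $r$ and column sums $c$. They identify the order coming from a bow variety with the secondary Bruhat order, and they do so by looking at two columns at a time. In two columns only the rows $(1,0)$ and $(0,1)$ matter, and the invariant curves correspond to {\em matched blocks}, in which these two kinds of rows are equally numerous.

We use such two-column moves to carry a flow. The balance between the two kinds of rows makes the flow almost divergence free, and this forces antichains to be small. In the setting of \cite{BFR} the argument is short. It answers, up to a constant factor, a question of Brualdi and Deaett \cite{BD}, for which lower bounds were given in \cite{CFM,Gh}.

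\begin{thmx}\label{thm:BCT}
For $1\le k\le n/2$, let $\mathcal B$ be the set of $n\times n$ $(0,1)$-matrices with all row and column sums equal to $k$. In the Bruhat order, and in the secondary (equivalently, geometric) Bruhat order, the width of $\mathcal B$ lies between two positive absolute constants times $|\mathcal B|\,(nk)^{-3/2}$.
\end{thmx}

For a partition, the two columns are its boundary word and a shift of that word. Finding the exact constant takes a further step: we reroute the flow, in windows of bounded length, along chains that are nearly as long as possible.

Flows are a classical tool of Sperner theory, and the link between width and variance goes back to Alekseev and Engel, see \cite{Engel}. The weights in Section~\ref{sec:flows} resemble those used by Gaetz and Gao \cite{GG} for the weak order. The statistic in Section~\ref{sec:lower} reflects the division into horizontal and vertical steps in \cite{GK}.

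Section~\ref{sec:flows} proves Theorem~\ref{thm:BCT}, and Section~\ref{sec:words} sets up the corresponding moves for partitions. The lower bound of Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, and the upper bound in Sections~\ref{sec:chains} and~\ref{sec:upper}.

\smallskip

We write $x_+=\max(x,0)$. The letter $c$ denotes positive constants that may change from line to line.

\section{Antichains and flows}\label{sec:flows}

\subsection{Flows}
A {\em flow} on a finite poset $P$ is a finite family of arrows $x\to y$, with $x<y$, carrying non-negative weights. Parallel arrows are allowed. Let $\out(x)$ be the total weight leaving $x$, and let $\dv(x)$ be $\out(x)$ minus the total weight entering $x$.

There are no directed cycles. Hence a flow is a non-negative combination of directed paths, in which the paths starting at $x$ have total weight $\dv(x)_+$.

\begin{lemma}\label{lem:flow}
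If $\out(x)\ge\theta>0$ for all $x$ outside a set $P_0\subseteq P$, then
\[
w(P)\le |P_0|+\frac1\theta\sum_{x\in P}\dv(x)_+ .
\]
\end{lemma}

\begin{proof}
A path meets an antichain at most once. So the sum of $\out(x)$ over an antichain is at most the total weight of the paths.
\end{proof}

To check the hypothesis we will use the {\em bounded differences inequality} \cite{McD}. Let $Y$ be a function of $m$ independent variables that changes by at most $D$ when one variable is changed. Then
\[
\Pb(|Y-\E Y|>s)\le 2\exp\big(-cs^2/(mD^2)\big)
\]
with an absolute constant $c$. The same holds if $Y$ is a function of two independent uniform permutations of $m$ letters that changes by at most $D$ under a transposition.

\subsection{The case of (0,1)-matrices}
Let $\Sigma_M$ be the matrix of upper left corner sums of $M$. In the Bruhat order, $M\le M'$ if $\Sigma_M\ge\Sigma_{M'}$ entrywise. The secondary order is generated by the upward moves that replace a submatrix
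$I_2=\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by
$L_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Every secondary relation is a Bruhat relation. Thus it suffices to bound the secondary width from above and the Bruhat width from below.

\begin{proof}[Proof of Theorem~\ref{thm:BCT}]
We may assume $n\ge3$. Let $M=(m_{ij})$ be uniform in an orbit of $S_n\times S_n$ on $\mathcal B$. All estimates will be uniform in the orbit. Subtracting $k/n$ from every entry gives a matrix $B$ with zero margins and $\|B\|^2\le nk$. Put
\begin{align*}
\mathcal L(M)&=\sum_{i,j}\big(i-\tfrac{n+1}2\big)\big(j-\tfrac{n+1}2\big)m_{ij},\\
T(M,M')&=\sum_{i,j,i',j'}\operatorname{sgn}(i'-i)\operatorname{sgn}(j'-j)\,m_{ij}m'_{i'j'}.
\end{align*}
In an absolutely irreducible orthogonal representation $W$ of a finite group, the mean of $\langle u,gv\rangle^2$ over the group is $\|u\|^2\|v\|^2/\dim W$. Let $U$ be the standard representation of $S_n$. Apply this fact to $B\in U\otimes U$, and to the component of $B\otimes B$ in $\bigwedge^2U\otimes\bigwedge^2U$. We obtain
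\begin{equation}\label{eq:schur}
\E\,\mathcal L^2=O(n^5k),\qquad \E\,T(B,B)^2=O(n^2k^2).
\end{equation}

{\em Lower bound.} Following \cite{Gh}, let $\nu(M)$ count the pairs of ones of which one is strictly above and strictly to the right of the other. Up to an additive constant,
\[
\nu(M)=-\tfrac14T(M,M)=-\tfrac{2k}{n}\mathcal L(M)-\tfrac14T(B,B).
\]
By \eqref{eq:schur} and Chebyshev's inequality, some level set of $\nu$ has at least $c|\mathcal B|(nk)^{-3/2}$ elements.

Expand $M'-M$ in the matrices $L_2-I_2$ placed in adjacent rows and columns. This gives
\[
\nu(M')-\nu(M)=\tfrac14\sum_{i,j<n}(\Sigma_M-\Sigma_{M'})_{ij}\,s_{ij},
\]
where $s_{ij}$ is the sum of the entries of $M+M'$ in rows $i,i+1$ and columns $j,j+1$. If $M<M'$, all terms are non-negative, and an entry at which $M$ and $M'$ differ produces a positive term. So the level sets are antichains.

{\em Upper bound.} Columns $j$ and $j+1$ form a matched block. Let $i_1<\dots<i_{2d}$ be the rows in which they differ, and let $\bar\imath$ be the mean of these indices. Put $x_s=1$ if row $i_s$ reads $(1,0)$ and $x_s=-1$ otherwise. Define
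\[
w_s=\sum_{t\le s}(\bar\imath-i_t)=\frac1{2d}\sum_{t\le s<t'}(i_{t'}-i_t)\ge0 .
\]
When $(x_s,x_{s+1})=(1,-1)$, give the upward move in rows $i_s,i_{s+1}$ the weight $j(n-j)w_s$. The move does not change the indices $i_t$. Since the block is matched, $\sum_s x_s=0$, and two summations by parts give
\[
\dv(M)=\frac12\sum_jj(n-j)\sum_sw_s(x_s-x_{s+1})
=-\frac12\sum_jj(n-j)\sum_si_sx_s=\mathcal L(M).
\]

Given $d\ge1$, the positions $i_s$ and the signs $x_s$ are independent. We have $\E w_s=\frac{n+1}{2d+1}\cdot\frac{s(2d-s)}2$, and $(x_s,x_{s+1})=(1,-1)$ with probability at least $1/4$. The mean of $d$ is $k(n-k)/(n-1)\ge k/2$. By convexity, $\E\out(M)\ge cn^4k^2$.

Transposing two columns affects at most four blocks, and each block contributes $O(n^3k^2)$. Transposing two rows affects at most $4k$ blocks. In each of them $O(1)$ moves appear or disappear, each with $w_s=O(nk)$, and for the other $O(k)$ moves $w_s$ changes by $O(n)$. In both cases $\out(M)$ changes by $O(n^3k^2)$. Hence $\out(M)\ge cn^4k^2$ with probability at least $1-2e^{-cn}$. Lemma~\ref{lem:flow} and \eqref{eq:schur} complete the proof.
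\end{proof}

\section{Partitions as 01 words}\label{sec:words}

\subsection{Words}
Call the elements of $\Z+\frac12$ {\em sites}. The {\em word} of a partition $\lambda$ is the 01 sequence $\eta=(\eta_x)$ with ones at the sites $\lambda_i-i+\frac12$, $i\ge1$. Its zeros are at the sites $-(\lambda'_i-i+\frac12)$, where $\lambda'$ is the conjugate partition. Let $\eta^0$ be the word of the empty partition. Then $\Par(n)$ is the set of words that differ from $\eta^0$ at finitely many sites and satisfy
\[
\sum_x(\eta_x-\eta_x^0)=0,\qquad \sum_xx(\eta_x-\eta^0_x)=n.
\]

We also use words on finite intervals of sites. For two words on the same sites put
\[
\delta_{\eta,\eta'}(t)=\sum_x(x-t)_+(\eta'_x-\eta_x).
\]
Write $\eta\le\eta'$ if $\sum_x(\eta'_x-\eta_x)=\sum_xx(\eta'_x-\eta_x)=0$ and $\delta_{\eta,\eta'}(t)\ge0$ at all sites $t$. By the Hardy--Littlewood--P\'olya criterion for majorization, this is the dominance order on $\Par(n)$.

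When the two sums vanish, $\delta_{\eta,\eta'}$ is zero outside any interval containing the sites at which the words differ. For $\eta\le\eta'$ define
\[
\area(\eta,\eta')=\sum_t\delta_{\eta,\eta'}(t).
\]
Both $\delta$ and the area are additive along chains.

\subsection{Two columns}
Fix an integer $\ell\ge1$, and attach to a word $\mu$ the two-column matrix whose row $z$ is $(\mu_z,\mu_{z+\ell})$. Call the rows $(1,0)$ {\em positive} and the rows $(0,1)$ {\em negative}. If $z$ is positive, let $\mu^z$ be obtained by exchanging the letters at $z$ and $z+\ell$. For partitions this adds a rim hook of length $\ell$.

If $y<z$ are positive, then $\delta_{\mu^y,\mu^z}(t)=q(z-t)-q(y-t)$, where $q(u)=(u+\ell)_+-u_+$ increases weakly from $0$ to $\ell$. Therefore
\begin{equation}\label{eq:area}
\mu^y<\mu^z,\qquad \area(\mu^y,\mu^z)=\ell(z-y).
\end{equation}

\begin{example}\rm
For $\mu=(3,1)$ and $\ell=2$ there are three positive rows. They give the chain $(3,1,1,1)<(3,3)<(5,1)$.
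\end{example}

\begin{definition}
An $\ell$-step is a triple $(\mu,u,v)$, where $u<v$ are consecutive positive rows of $\mu$. We regard it as an arrow $\mu^u\to\mu^v$.

Let $a,b$ be non-negative, finitely supported functions on the rows, such that $a_yb_z\neq0$ implies $z>y+\ell$. The flow $F_\ell[a,b]$ gives the step $(\mu,u,v)$ the weight
\begin{equation}\label{eq:weight}
\Big(\sum_{y\le u}a_y\Big)\Big(\sum_{z\ge v}b_z\Big),
\end{equation}
where both sums run over the positive rows of $\mu$.
\end{definition}

Equivalently, for all positive rows $y<z$ of $\mu$ we send the amount $a_yb_z$ along the steps from $\mu^y$ to $\mu^z$.

For a word $\eta$, let $A^+$ and $A^-$ be the sums of $a$ over its positive and its negative rows, and define $B^\pm$ from $b$ in the same way. Rows $y,z$ with $a_yb_z\ne0$ involve disjoint sites. So the paths starting at $\eta$ have total weight $A^-B^+$, and those ending at $\eta$ have total weight $A^+B^-$. Thus
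\begin{equation}\label{eq:div}
\dv F_\ell[a,b]=A^-\Delta B-B^-\Delta A,
\end{equation}
where
\[
\Delta A=A^+-A^-=\sum_za_z(\eta_z-\eta_{z+\ell}),
\]
and likewise for $\Delta B$. For slowly varying $a$ the last sum nearly telescopes. This takes the place of the matched block condition.

\subsection{Random partitions}
From now on put
\[
N=\frac{\sqrt{6n}}{\pi},\qquad \rho(t)=\frac1{1+e^t},\qquad
\kappa=\rho(1-\rho)=-\rho',\qquad \gamma=\min(\rho,1-\rho).
\]
Let $\Pb$ and $\E$ refer to the random word with independent letters and $\Pb(\eta_x=1)=\rho(x/N)$. Put $\xi_x=\eta_x-\rho(x/N)$. By symmetry $\sum_x\xi_x=\sum_x(\eta_x-\eta^0_x)$, and this vanishes on $\Par(n)$.

All elements of $\Par(n)$ have the same probability. As in Fristedt's method \cite{Fr}, conditioning on $\Par(n)$ therefore gives the uniform measure, whose expectation we denote by $\E_n$. The next lemma is proved in the appendix.

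\begin{lemma}\label{lem:cond}
\begin{enumerate}
\item We have $\Pb(\Par(n))\ge cN^{-2}$.
\item If $Y\ge0$ depends only on the letters with $|x|\le MN$, then $\E_nY\le C_M\E Y$ for large $n$, where $C_M$ depends only on $M$.
\item Let $f$ be Lipschitz, with $\int f\kappa=\int tf\kappa=0$. Under the uniform measure, $N^{-1/2}\sum_xf(x/N)\xi_x$ converges in law to a centered Gaussian of variance $\int f^2\kappa$.
\end{enumerate}
\end{lemma}

Call a probability {\em negligible} if it is smaller than every fixed power of $1/N$. By (1), an event that is negligible for $\Pb$ is also negligible for the uniform measure.

For a fixed integer $K$, call a word {\em typical} if
\begin{itemize}
\item it agrees with $\eta^0$ for $|x|>N^{1.05}$;
\item the sum of the $\xi_x$ over any interval is at most $N^{0.55}$ in absolute value;
\item for each $\ell\le K$, the number of positive rows in any interval is within $N^{0.55}$ of its $\Pb$-mean.
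\end{itemize}
By the exponential decay of $\gamma$ and the bounded differences inequality, atypical words have negligible probability.

\section{The lower bound via a monotone statistic}\label{sec:lower}

\subsection{The constant}
Define
\[
G_0(t)=\int_0^{|t|}\log\frac2{1+e^{-s}}\,ds,\qquad G=G_0-\Lambda^2.
\]
The function $G$ is even and Lipschitz, it increases on $[0,\infty)$, and $G''=\gamma$. Moreover,
\begin{equation}\label{eq:G}
\int G\kappa=\int tG\kappa=0,\qquad \int G^2\kappa=V.
\end{equation}
Indeed, $\kappa=-G'''$ on $(0,\infty)$. Integration by parts gives
\[
\int G_0\kappa=2\int_0^\infty G'G''=\Lambda^2,\qquad
\int G_0^2\kappa=2\int_0^\infty G'\big(\Lambda^2-(G')^2\big),
\]
and the substitution $v=\Lambda-G'(t)$ leads to \eqref{eq:V}.

\subsection{The antichain}
Let $m=\lceil\Lambda N+N^{0.6}\rceil$, and define the integer
\[
\phi(\lambda)=\sum_{s=1}^m\sum_{i\le s}(\lambda_i-\lambda_i')
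=\sum_{i\le m}(m+1-i)(\lambda_i-\lambda'_i).
\]

\begin{lemma}\label{lem:phi}
For large $n$, the typical partitions with a given value of $\phi$ form an antichain. For typical $\lambda$,
\[
\phi(\lambda)=N^2\sum_xG(x/N)\xi_x+O(N^{2.2}).
\]
\end{lemma}

\begin{proof}
For real $t\ge0$, let $r(t)$ count the ones at sites $x>t$, and let $\tilde r(t)$ count the zeros at sites $x<-t$. For typical $\lambda$ both functions equal
\[
N\log(1+e^{-t/N})+O(N^{0.55}),
\]
and both vanish for $t>N^{1.05}$. In particular, the side $d=r(0)=\tilde r(0)$ of the Durfee square satisfies $0\le m-d=O(N^{0.6})$.

Conjugation reverses dominance. So $\lambda\le\mu$ implies $\phi(\lambda)\le\phi(\mu)$, with equality only if the two diagrams have the same first $m$ rows and the same first $m$ columns. These determine a diagram with $d\le m$. This proves the first claim.

Put $x_i=\lambda_i-i+\frac12$ and $\tilde x_i=\lambda_i'-i+\frac12$, so that $\lambda_i-\lambda'_i=x_i-\tilde x_i$. For $d<i\le m$ the interval $[x_i,0)$ contains $i-d$ ones, and $\rho\ge\frac12$ on the negative axis. Hence $x_i=O(N^{0.6})$, and likewise $\tilde x_i=O(N^{0.6})$. These indices contribute $O(N^{1.8})$ to $\phi$.

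For the remaining indices,
\[
\sum_{i\le d}(m+1-i)x_i=\int_0^\infty\Big(\big(m+\tfrac12\big)r-\tfrac12r^2\Big)dt,
\]
and similarly for $\tilde x_i$ and $\tilde r$. Their contribution is therefore
\[
\int_0^\infty(r-\tilde r)\Big(m+\frac12-\frac{r+\tilde r}2\Big)dt
=N\int_0^\infty(r-\tilde r)\,G'(t/N)\,dt+O(N^{2.2}).
\]
The main term equals $N^2\sum_xG_0(x/N)\xi_x$. Since $\sum_x\xi_x=0$, we may replace $G_0$ by $G$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cond} and~\ref{lem:phi} and by \eqref{eq:G}, $N^{-5/2}\phi$ converges in law to a centered Gaussian of variance $V$. Apply the pigeonhole principle to the integers in $[-\eps N^{5/2},\eps N^{5/2}]$. Letting $n\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{N^{5/2}\,w(\Par(n))}{p(n)}\ge\frac1{\sqrt{2\pi V}}.\qedhere
\end{equation}
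\end{proof}

\section{Long chains in a window}\label{sec:chains}

In this section $\ell\ge1$ and a number $\rho\in(0,1)$ are fixed, and we put $\kappa=\rho(1-\rho)$ and $\gamma=\min(\rho,1-\rho)$. We consider words of length $R$, with sites renumbered $1,\dots,R$. The symbols $\Pb_\rho$ and $\E_\rho$ refer to independent letters of mean $\rho$. Note that comparable words have the same probability. Asymptotic notation refers to $R\to\infty$.

Call a word {\em regular} if, in every interval, the number of ones is within $R^{0.51}$ of $\rho$ times the length, and the number of positive rows is within $R^{0.51}$ of $\kappa$ times the length. By the bounded differences inequality, the probability of being irregular is smaller than every power of $1/R$.

\subsection{Chains between regular words}

\begin{lemma}\label{lem:chain}
If $\eta<\eta'$ are regular, there is a chain from $\eta$ to $\eta'$ of length at least
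\[
(\gamma-o(1))\area(\eta,\eta')-O(R^{2.41}).
\]
The error terms are uniform in $\eta$ and $\eta'$.
\end{lemma}

\begin{proof}
Call $\delta_{\eta,\zeta}$ the {\em height} of a word $\zeta$, and let $\delta$ be the height of $\eta'$. We have
\[
|\delta(t)-\delta(t+1)|=\Big|\sum_{x>t}(\eta'_x-\eta_x)\Big|\le2R^{0.51},
\]
and so $\delta\le2R^{1.51}$. Cut the window into cells $J$ of length $r=\lceil R^{0.9}\rceil$ and a shorter remainder. Let $H_J$ be the minimum of $\delta$ on $J$. Then
\begin{equation}\label{eq:cells}
r\sum_JH_J\ge\area(\eta,\eta')-O(R^{2.41}).
\end{equation}
We will treat the cells one after another. In a cell $J$ we raise the height without exceeding $H_J$, and we do not change the height elsewhere.

Divide $J$, from left to right, into a left margin, a buffer, a core and a right margin. The two margins and the buffer have length $\lceil R^{0.8}\rceil$. By regularity, each half of each of these three intervals contains at least $cR^{0.8}$ zeros and at least $cR^{0.8}$ ones. So each interval has at least $cR^{1.6}$ pairs with a zero before a one, and at least $cR^{1.6}$ pairs of the opposite kind. Hence it admits $cR^{1.6}$ successive adjacent swaps in either chosen direction. We use three operations.

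\smallskip
{\em Lifting.} Make a swap $01\to10$ in the left margin and a swap $10\to01$ in the right margin. This adds $1$ to the height on a subinterval of $J$ containing the buffer and the core, and changes it nowhere else. It can be done more than $H_J$ times.

\smallskip
{\em Preparing.} Let $s=\lceil R^{0.1}\rceil$ and cut the core into pieces of length $4s$. Declare some pieces active, so that $\lfloor2\gamma j\rfloor$ of the first $j$ pieces are active for each $j$. Write $(0110)^s$ on the active pieces. Fill the rest of the core with zeros if $\rho\le\frac12$, and with ones otherwise.

Every interval of the new core has $\rho$ times its length in ones, up to an error $O(s)$. So the partial sums of the word have changed by $O(R^{0.51})$. Change $O(R^{0.51})$ letters of the buffer to restore the number of ones. The sum of their positions is now off by $O(R^{1.41})$, and we restore it by that many adjacent swaps in the buffer.

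Altogether the height changes only on the buffer and the core. It changes there by at most $H_0$ in absolute value, where $H_0=O(R^{1.41})$ is an integer independent of $J,\eta,\eta'$.

\smallskip
{\em Running.} The replacement $0110\to1001$ adds $1$ to the height at the two middle sites and changes it nowhere else. On an active piece, $s$ such replacements produce
\[
(1001)^s=10\,(0110)^{s-1}\,01,
\]
after which $s-1$ more are possible. No site is raised twice. Doing this on all active pieces gives a chain of length $(\gamma-o(1))r$. It raises the height by at most $1$, and only in the core.

\smallskip
If $H_J\le2H_0$, skip the cell. Otherwise, in a single move, lift $H_0$ times and prepare. The height on $J$ is now between $0$ and $2H_0$, so this move goes upward.

Next repeat the following round $H_J-2H_0$ times. First run. Then, in a single move, return the core to its prepared state and lift once. This move also goes upward, because the lift adds $1$ on the whole core. The height on $J$ never exceeds $H_J$.

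After the last cell the current word is still at most $\eta'$, and we end the chain at $\eta'$. Its length is at least $(\gamma-o(1))\,r\sum_J(H_J-2H_0)_+$. Now apply \eqref{eq:cells}.
\end{proof}

\subsection{Local rerouting}

\begin{lemma}\label{lem:local}
For every $\eps>0$ there are an integer $R$, numbers $\omega(u)\ge0$ with $\sum_u\omega(u)=1$, and flows $F^\circ$, $F^\bullet$ on the words of length $R$ such that
\begin{enumerate}
\item $F^\circ$ consists of $\ell$-steps, and a step $(\mu,u,v)$ has weight at most $\omega(u)$;
\item $\dv F^\bullet=\dv F^\circ$;
\item $\E_\rho\out F^\bullet\ge\ell(\gamma-\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $a,b\ge0$ of integral $1$, supported in $(0,\frac13)$ and $(\frac23,1)$ respectively. Put $a_z=a(z/R)$ and $b_z=b(z/R)$. Let $F'$ be obtained from $F_\ell[a,b]$ by deleting the steps with an irregular endpoint. All weights, areas and degrees are polynomially bounded. So the deletion changes each of the expectations below by $o(1)$.

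The variable $\Delta A=\sum_z(a_z-a_{z-\ell})\eta_z$ has mean zero and variance $O(1/R)$, and so does $\Delta B$. Since $A^-,B^-=O(R)$, equation \eqref{eq:div} gives
\begin{equation}\label{eq:localdiv}
\E_\rho|\dv F'|=O(R^{1/2}).
\end{equation}

Let $\chi(t)=\int_0^ta\cdot\int_t^1b$. By \eqref{eq:weight} and regularity, a step $(\mu,u,v)$ of $F'$ has weight at most $\kappa^2R^2(\chi(u/R)+o(1))$. Write this bound as $Z\omega(u)$ with $\sum_u\omega(u)=1$. Then $Z\sim\kappa^2R^3\int_0^1\chi$.

Decompose $F'$ into paths as in Section~\ref{sec:flows}. Let the {\em mass} of a path be its weight times the common probability of its words. The total mass is $O(R^{1/2})$ by \eqref{eq:localdiv}. Area is additive, so the sum of mass times area does not depend on the decomposition. Computing it from the paths that define $F_\ell[a,b]$ and from \eqref{eq:area}, we find that it equals
\[
\kappa^2\sum_{y<z}a_yb_z\,\ell(z-y)+o(1)\sim\ell Z.
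\]

Both ends of every path are regular. Replace each path by the chain of Lemma~\ref{lem:chain}, with the same ends and the same weight. The resulting flow $F''$ has the same divergence as $F'$. Its mean outflow is the sum of mass times length, which is at least
\[
(\gamma-o(1))\,\ell Z-O(R^{2.91})=(\gamma-o(1))\,\ell Z.
\]
For large $R$, take $F^\circ=F'/Z$ and $F^\bullet=F''/Z$.
\end{proof}

The new chains pass through very unlikely words. This will do no harm, because $R$ stays fixed as $n\to\infty$. Every word of length $R$ then occurs many times in the word of a random partition.

\section{The upper bound via two-column flows}\label{sec:upper}

We return to the functions $\rho,\kappa,\gamma$ of Section~\ref{sec:words}. Call a non-zero function $\psi$ {\em admissible} if it is smooth, even, compactly supported, constant near $0$, and non-increasing on $[0,\infty)$.

\subsection{The global flow}
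Fix an admissible $\psi$ and an integer $K$. Put $I=\psi(0)$ and $g=-\psi'/\kappa$. Write $g=b-a$, where $a,b\ge0$ are supported on the negative and the positive axis respectively. Then
\begin{equation}\label{eq:ab}
\int a\kappa=\int b\kappa=I,\qquad
\int_{-\infty}^ta\kappa\cdot\int_t^\infty b\kappa=I\psi(t).
\end{equation}
With $a_z=a(z/N)$ and $b_z=b(z/N)$, define for large $n$ the flow
\[
F=\frac1K\sum_{\ell=1}^K\frac1{\ell I}\,F_\ell[a,b]
\]
on $\Par(n)$. Averaging over $\ell$ serves to suppress a quadratic term in the divergence.

\begin{lemma}\label{lem:globaldiv}
There is a constant $C_\psi$, independent of $K$, such that
\[
\limsup_{n\to\infty}N^{-1/2}\,\E_n(\dv F)_+\le
\Big(\frac1{2\pi}\int\frac{(\psi'')^2}{\kappa}\Big)^{1/2}+\frac{C_\psi}{\sqrt K}.
\]
\end{lemma}

\begin{proof}
Fix $\ell$, and interpret error terms in $L^1(\Pb)$. A tilde denotes subtraction of the mean. By \eqref{eq:ab}, the variables $A^-,B^-$ have mean $NI+O(1)$ and variance $O(N)$. The variables $\Delta A,\Delta B$ have mean $\ell I+O(1/N)$ and variance $O(1/N)$. So \eqref{eq:div} gives
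\[
\dv F_\ell[a,b]=NI\big(\widetilde{\Delta B}-\widetilde{\Delta A}\big)
-\ell I\big(\widetilde{B^-}-\widetilde{A^-}\big)+O(1).
\]
Row $z$ is negative exactly when $(1-\eta_z)\eta_{z+\ell}=1$. Evaluating all smooth functions at $z/N$, we have
\begin{align*}
N\big(\widetilde{\Delta B}-\widetilde{\Delta A}\big)&=\ell\sum_zg'\,\xi_z+O(1),\\
\widetilde{B^-}-\widetilde{A^-}&=\sum_z(1-2\rho)g\,\xi_z-\sum_zg\,\xi_z\xi_{z+\ell}+O(1).
\end{align*}
Since $\kappa'=-(1-2\rho)\kappa$, the function $f=g'-(1-2\rho)g$ equals $(g\kappa)'/\kappa=-\psi''/\kappa$. Therefore
\[
\dv F=\sum_zf\,\xi_z+\frac1K\sum_{\ell=1}^K\sum_zg\,\xi_z\xi_{z+\ell}+O_K(1).
\]

All terms depend only on letters with $|x|\le MN$, where $M$ depends only on $\psi$. So Lemma~\ref{lem:cond}(2) applies to them. The products $\xi_z\xi_{z+\ell}$ are orthogonal for $\Pb$. Hence the second term has $\E_n$-mean absolute value at most $C_\psi\sqrt{N/K}$.

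Finally, $\int f\kappa=\int tf\kappa=0$. So the first term, divided by $\sqrt N$, converges in law to a centered Gaussian of variance $\int(\psi'')^2/\kappa$. Its second moment is bounded, so the mean of its positive part converges as well.
\end{proof}

\subsection{Rerouting the global flow}

\begin{lemma}\label{lem:upper}
For every admissible $\psi$,
\[
\limsup_{n\to\infty}\frac{N^{5/2}\,w(\Par(n))}{p(n)}\le
\frac{\big(\int(\psi'')^2/\kappa\big)^{1/2}}{\sqrt{2\pi}\,\int\gamma\psi}.
\]
\end{lemma}

\begin{proof}
Fix $K$ and $\eps>0$, and let $\ell\le K$. For fixed flows, both sides of Lemma~\ref{lem:local}(3) are continuous in the density. By compactness, we can partition the support of $\psi$ into finitely many intervals $U$ with the following property. On each $U$ one choice of $R,\omega,F^\circ,F^\bullet$ satisfies (1), (2) and
\begin{equation}\label{eq:uniform}
\E_{\rho(t)}\out F^\bullet\ge\ell(\gamma(t)-2\eps)\qquad\text{for all }t\in U.
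\end{equation}
These choices do not depend on $n$.

Let $W$ run over the windows of $R$ consecutive sites contained in one of the sets $NU$. Letting the two flows act on the letters in $W$, we obtain flows $F^\circ_{\ell,W}$ and $F^\bullet_{\ell,W}$ on $\Par(n)$ with equal divergence. Let $x_W$ be the first site of $W$, and put
\[
\alpha_{\ell,W}=\frac{N^2}{K\ell}\big(\psi(x_W/N)-\eps\big)_+ .
\]
Define
\[
\widehat F=\Big(F-\sum_{\ell,W}\alpha_{\ell,W}F^\circ_{\ell,W}\Big)_+
+\sum_{\ell,W}\alpha_{\ell,W}F^\bullet_{\ell,W},
\]
where the positive part is taken on each step separately.

An $\ell$-step inside a window is also an $\ell$-step $(\mu,u,v)$ of the whole word, with $v-u=O(1)$. By Lemma~\ref{lem:local}(1), the total weight subtracted from it is at most $\max_{W\ni u}\alpha_{\ell,W}$. If it starts at a typical partition, then by \eqref{eq:weight} and \eqref{eq:ab} its weight in $F$ is
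\[
\frac{N^2}{K\ell}\big(\psi(u/N)+o(1)\big).
\]
For large $n$ this is at least the amount subtracted. So taking the positive part affects only steps that start at atypical partitions. Weights and degrees are polynomially bounded, and hence
\begin{equation}\label{eq:samediv}
\E_n(\dv\widehat F)_+=\E_n(\dv F)_++o(1).
\end{equation}

On the other hand, $\out\widehat F$ is at least
\[
Y=\sum_{\ell,W}\alpha_{\ell,W}\out F^\bullet_{\ell,W},
\]
and $Y$ is defined for all words. Within a window the means of the letters differ by $O(1/N)$. So \eqref{eq:uniform} gives
\[
\E Y\ge N^3(\theta_\eps-o(1)),\qquad \theta_\eps=\int(\psi-\eps)_+(\gamma-2\eps).
\]
The variable $Y$ depends on $O(N)$ letters, and each letter affects it by $O(N^2)$. Thus the event $Y<\E Y-N^{2.9}$ is negligible, both for $\Pb$ and for the uniform measure.

For small $\eps$, Lemma~\ref{lem:flow} and \eqref{eq:samediv} now give
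\[
\frac{w(\Par(n))}{p(n)}\le o(N^{-3})+\frac{\E_n(\dv F)_++o(1)}{N^3(\theta_\eps-o(1))}.
\]
Apply Lemma~\ref{lem:globaldiv}, and then let $\eps\to0$ and $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to choose $\psi$. Since $G''=\gamma$, we have $\int\gamma\psi=\int G\psi''$. The Cauchy--Schwarz inequality shows that we should take $\psi''$ close to $G\kappa$.

For $t\ge0$ put $h(t)=\int_t^\infty G\kappa$. By \eqref{eq:G} we have $h(0)=0$, and since $G$ increases on $[0,\infty)$ it follows that $h\ge0$. Also $h(t)=O(t)$ near $0$, and $h(t)=O(te^{-t})$ near infinity.

For small $\tau>0$, choose a smooth function $\chi_\tau$ with values in $[0,1]$ that equals $1$ on $[2\tau,1/\tau]$ and vanishes outside $[\tau,1/\tau+1]$. We may take its derivative to be $O(1/\tau)$ on $[\tau,2\tau]$ and $O(1)$ elsewhere. Then
\[
\psi_\tau(t)=\int_{|t|}^\infty\chi_\tau h
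\]
is admissible. The difference $\psi_\tau''-G\kappa$ is bounded for $|t|\le2\tau$, zero for $2\tau\le|t|\le1/\tau$, and $O(|t|e^{-|t|})$ beyond. So it tends to zero in $L^2(dt/\kappa)$ as $\tau\to0$. By \eqref{eq:G},
\[
\int\frac{(\psi_\tau'')^2}{\kappa}\to V,\qquad \int\gamma\psi_\tau=\int G\psi_\tau''\to V.
\]
Lemma~\ref{lem:upper} and \eqref{eq:lower} now show that $N^{5/2}w(\Par(n))/p(n)$ tends to $1/\sqrt{2\pi V}$. Substituting $N=\sqrt{6n}/\pi$ proves the theorem. \qed

\appendix

\section{}

We prove Lemma~\ref{lem:cond} by the standard Fourier method for conditioned sums, cf.~\cite{Holst}.

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Consider the integer valued variables
\[
Q=\sum_x(\eta_x-\eta^0_x),\qquad S=\sum_x\big(x+\tfrac12\big)(\eta_x-\eta_x^0).
\]
Then $\Par(n)=\{Q=0,\ S=n\}$. We have $\E Q=0$ and $\E S=\pi^2N^2/6+O(N)=n+O(N)$.

Let $f$ be as in (3) and put $X=N^{-1/2}\sum_xf(x/N)\xi_x$. By Lyapunov's theorem, under $\Pb$ the triple
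\[
\big(N^{-1/2}Q,\ N^{-3/2}(S-n),\ X\big)
\]
converges to centered Gaussians of variances $\int\kappa$, $\int t^2\kappa$ and $\int f^2\kappa$. They are independent, because $1,t,f$ are orthogonal in $L^2(\kappa\,dt)$.

Let $\|\theta\|$ be the distance from $\theta$ to $2\pi\Z$. Let $J$ be a set of $\lceil N\rceil$ consecutive integers in $[-M'N,M'N]$, where $M'\ge1$ is fixed. We claim that for $|\theta_0|,|\theta_1|\le\pi$,
\begin{equation}\label{eq:arcs}
\sum_{j\in J}\|\theta_0+j\theta_1\|^2\ge c\min\big(N,\ N\theta_0^2+N^3\theta_1^2\big),
\end{equation}
with $c$ depending only on $M'$.

Suppose first that $|\theta_1|\ge1/(M'N)$. Then some integer $1\le s\le N/2$ has $\|s\theta_1\|\ge c$. One of the two terms indexed by $j$ and $j+s$ is then bounded below, so the sum is at least $cN$. Otherwise $|\theta_0+j\theta_1|\le\pi+1$ for all $j\in J$. Then $\|\theta_0+j\theta_1\|\ge\frac12|\theta_0+j\theta_1|$, and summing the squares gives \eqref{eq:arcs}.

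For $x+\frac12\in J$ we have $|\E e^{i\theta\eta_x}|\le\exp(-c\|\theta\|^2)$. Fix $\sigma\in\mathbb R$. The coefficients of $\sigma X$ have bounded sum of squares, so \eqref{eq:arcs} gives
\begin{equation}\label{eq:dom}
\big|\E\,e^{i(\theta_0Q+\theta_1(S-n)+\sigma X)}\big|
=O\big(e^{-c(N\theta_0^2+N^3\theta_1^2)}+e^{-cN}\big).
\end{equation}
Integrate the characteristic function over $[-\pi,\pi]^2$, and substitute $\theta_0=uN^{-1/2}$ and $\theta_1=vN^{-3/2}$. By \eqref{eq:dom} we may pass to the limit, and we find
\[
N^2\,\E\big[e^{i\sigma X}\mathbf 1_{\Par(n)}\big]\longrightarrow
c_0\exp\Big(-\frac{\sigma^2}2\int f^2\kappa\Big)
\]
with an absolute constant $c_0>0$. The case $\sigma=0$ gives (1), and dividing by this case gives (3).

For (2), condition on the letters with $|x|\le MN$, and choose $J$ beyond these sites, with $M'=M+3$. The bound \eqref{eq:dom} with $\sigma=0$ still holds. So the conditional probability of $\Par(n)$ is $O(N^{-2})$, uniformly in the given letters. Together with (1), this proves (2).
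\end{proof}

\begin{thebibliography}{99}

\bibitem{BFR} T. M. Botta, A. Foster, and R. Rim\'anyi, \emph{Geometric Bruhat order on $(0,1)$-matrices}, arXiv:2311.05531 (2023).

\bibitem{BD} R. A. Brualdi and L. Deaett, \emph{More on the Bruhat order for $(0,1)$-matrices}, Linear Algebra Appl. \textbf{421} (2007).

\bibitem{Bry} T. Brylawski, \emph{The lattice of integer partitions}, Discrete Math. \textbf{6} (1973).

\bibitem{CFM} A. Conflitti, C. M. da Fonseca, and R. Mamede, \emph{On the largest size of an antichain in the Bruhat order for $\mathcal A(2k,k)$}, Order \textbf{30} (2013).

\bibitem{Early} E. Early, \emph{Chain lengths in the dominance lattice}, Discrete Math. \textbf{313} (2013).

\bibitem{Engel} K. Engel, \emph{Sperner theory}, Cambridge University Press, 1997.

\bibitem{Fr} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993).

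\bibitem{GG} C. Gaetz and Y. Gao, \emph{A combinatorial $\mathfrak{sl}_2$-action and the Sperner property for the weak order}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{Gh} M. Ghebleh, \emph{Antichains of $(0,1)$-matrices through inversions}, Linear Algebra Appl. \textbf{458} (2014).

\bibitem{GK} C. Greene and D. J. Kleitman, \emph{Longest chains in the lattice of integer partitions ordered by majorization}, European J. Combin. \textbf{7} (1986).

\bibitem{Holst} L. Holst, \emph{Two conditional limit theorems with applications}, Ann. Statist. \textbf{7} (1979).

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 1989.

\bibitem{Pittel} B. Pittel, \emph{On a likely shape of the random Ferrers diagram}, Adv. in Appl. Math. \textbf{18} (1997).

\end{thebibliography}

\end{document}
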